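\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\SD}{\textup{\textsc{$(\lambda,\alpha)$-star decomp}}}
\newcommand{\TP}{\textup{\textsc{3-partition}}}

\title{Star decompositions of complete multigraphs\\ via fractional orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Cameron and Horsley found the exact bound on star size at which decomposing a complete multigraph into stars of prescribed sizes changes from always being possible to being $\mathsf{NP}$-complete. We give a short, self-contained proof of their theorem. Each decomposition that we need is obtained by writing down a fractional orientation and rounding it with a network flow. The hardness reduction rests on counting the edges at a single vertex, and it needs no number theory.
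\end{abstract}

\section{Introduction}

A \emph{star of size $m$} is a copy of $K_{1,m}$ in which a vertex of degree $m$ is named as the \emph{centre}. We write $\lambda K_V$ for the loopless multigraph in which every two vertices of $V$ are joined by $\lambda$ edges, or $\lambda K_n$ when only $n=|V|$ matters. A \emph{decomposition} into stars is a partition of the edge set into stars. For a multiset $M$ of positive integers, $\sigma(M)$ denotes its sum and $\sigma_j(M)$ the sum of its $j$ greatest elements, with $\sigma_j(M)=\sigma(M)$ when $j>|M|$. In a multiset, $c^{[i]}$ stands for $i$ copies of $c$.

Decompositions into stars of a single size were settled by Yamamoto et al.\ \cite{Yam} for complete graphs and by Tarsi \cite{Tar79} for complete multigraphs. Lonc \cite{Lon}, and later Lin and Shyu \cite{LinShy}, dealt with arbitrary lists of sizes when $\lambda=1$. For other host graphs, see \cite{DeVHor,HajJav,Hof,Tar81}. Cameron and Horsley \cite{CamHor} studied the following problem, in which an integer $\lambda \geq 2$ and a real number $\alpha \in [0,1]$ are fixed.

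\begin{description}[itemsep=0mm,parsep=0mm,topsep=1mm]
\item[\textmd{\SD}]
\item[\textmd{\textit{Instance:}}] A positive integer $n$ and a list $M$ of positive integers, none exceeding $\alpha(n-1)$, whose sum is $\lambda\binom{n}{2}$.
\item[\textmd{\textit{Question:}}] Is $M$ the list of star sizes in some decomposition of $\lambda K_n$?
\end{description}

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[Cameron and Horsley \cite{CamHor}]\label{T:main}
For an integer $\lambda \geq 2$, put
\[
\alpha'=\begin{cases}
\frac{\lambda}{\lambda+1} & \text{for odd $\lambda$,}\\
1-\frac{2}{\lambda}(3-2\sqrt{2}) & \text{for even $\lambda$.}
\end{cases}
\]
When $\alpha>\alpha'$, the problem \SD\ is $\mathsf{NP}$-complete. When $\alpha \leq \alpha'$, each of its instances has a decomposition, and one can be found in polynomial time.
\end{theorem}

The proof in \cite{CamHor} assigns the stars to centres and then studies the minimum cuts of a flow network. This takes structural lemmas on minimal cuts, a compression of the lists of sizes, and an analysis with nine cases and subcases. The hard instances there make a cut exactly tight, and for even $\lambda$ the resulting divisibility condition is met using a result on gaps between primes.

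We instead deal with all cuts at once by exhibiting a fractional solution. A \emph{fractional orientation} of $\lambda K_V$ is a family of nonnegative reals $x_{uv}$, indexed by the ordered pairs of distinct vertices, such that $x_{uv}+x_{vu}=\lambda$. Up to scaling, these are the generalised tournaments of Moon \cite{Moo}. The \emph{out-degree} of $u$ is $\sum_{v \neq u}x_{uv}$.

\begin{theorem}\label{T:round}
Let $V$ be a set of $n \geq 2$ vertices and let $M_u$, for $u \in V$, be multisets of integers from $\{1,\ldots,n-1\}$. Suppose that $\lambda K_V$ has a fractional orientation in which each vertex $u$ has out-degree $\sigma(M_u)$ and satisfies
\begin{equation}\label{E:local}
\sigma_j(M_u) \leq \sum_{v \neq u}\min(j,x_{uv})
\end{equation}
for each integer $j$ with $\min_v x_{uv}<j<\max_v x_{uv}$. Then $\lambda K_V$ has a decomposition in which the stars centred at each vertex $u$ have sizes $M_u$. For fixed $\lambda$, it can be found from the multisets alone in time polynomial in $n$.
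\end{theorem}

In our applications there are never more than two values of $j$ to check. Call a fractional orientation \emph{narrow} if, for each $u$, there is an integer $i$ such that all the $x_{uv}$ lie in $[i,i+1]$. For a narrow orientation there are no values of $j$ to check.

Several ingredients are taken from \cite{CamHor}: the flow network (which extends one of Hoffman \cite{Hof}), the merging of small stars, the assignment of centres by exchanges together with its basic estimates, and the general shape and proportions of the hard instances. Condition \eqref{E:local} is a real-valued form of the Gale--Ryser condition \cite{Gal,Rys}. What is new is the use of explicit fractional orientations in place of the cut analysis, and a reduction that tolerates rounding errors. We assume only the max-flow min-cut theorem and the strong $\mathsf{NP}$-completeness of \TP, both of which are stated where they are used.

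\section{Proof of Theorem~\ref{T:round}}

The max-flow min-cut theorem \cite{ForFul} says that a network with integer capacities has an integral flow whose value is the least capacity of a cut. Such a flow can be found in time polynomial in this value and the size of the network.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:round}}}]
First, \eqref{E:local} holds for every integer $j \geq 0$. Indeed, its right side is $j(n-1)$ when $j \leq \min_v x_{uv}$, and is $\sigma(M_u)$ when $j \geq \max_v x_{uv}$. Also, summing the out-degrees gives $\sum_u\sigma(M_u)=\lambda\binom{n}{2}$.

Form a network with a source, a sink, a node for each required star and a node for each unordered pair of vertices. Join the source to each star by an arc whose capacity is the size of that star. Join each star with centre $u$ to each pair containing $u$ by an arc of capacity $1$. Join each pair to the sink by an arc of capacity $\lambda$. An integral flow of value $\lambda\binom{n}{2}$ gives each star the correct number of distinct leaves and uses each pair $\lambda$ times, so it yields the decomposition.

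Consider any cut, and let $f(u)$ be the number of stars with centre $u$ on the source side. The arcs at the source contribute at least $\lambda\binom{n}{2}-\sum_u\sigma_{f(u)}(M_u)$ to its capacity. The arcs at the pair $\{u,v\}$ contribute at least
\[
\min(f(u)+f(v),\lambda) \geq \min(f(u),x_{uv})+\min(f(v),x_{vu}).
\]
By \eqref{E:local}, the pairs together contribute at least $\sum_u\sigma_{f(u)}(M_u)$. So every cut has capacity at least $\lambda\binom{n}{2}$, and the flow exists.
\end{proof}

\section{Strategy for proving Theorem~\ref{T:main}}\label{S:strategy}

This section contains one lemma for each half of Theorem~\ref{T:main}, and both lemmas serve for all $\lambda$. Sections~\ref{S:odd} and \ref{S:even} then supply the fractional orientations. From now on $V$ is a set of $n \geq 2$ vertices (the case $n=1$ is trivial) and
\[
N=n-1, \qquad \ell=\lfloor\lambda/2\rfloor, \qquad k=\lceil\lambda/2\rceil.
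\]
An instance lists at least $\lambda n/2 \geq n$ sizes. So time polynomial in $n$ is polynomial in the input length, and a decomposition is a certificate showing that the problem is in $\mathsf{NP}$.

For hardness we use the following problem, which is $\mathsf{NP}$-complete even when its numbers are written in unary \cite[Problem SP15]{GarJoh}.

\begin{description}[itemsep=0mm,parsep=0mm,topsep=1mm]
\item[\textmd{\TP}]
\item[\textmd{\textit{Instance:}}] Positive integers $q$ and $a$, and integers $a_1,\ldots,a_{3q} \in (\frac{a}{4},\frac{a}{2})$ with sum $qa$.
\item[\textmd{\textit{Question:}}] Can $a_1,\ldots,a_{3q}$ be divided into $q$ classes, each with sum $a$?
\end{description}

We will list enough large stars to supply all but $q$ of the vertices. The shortfall must then be made up by small stars whose sizes are proportional to the $a_i$.

\begin{lemma}\label{L:reduction}
Given an instance of \TP, let $c$ and $K$ be positive integers, let $L=\ell c+Ka$, and let $Q$ be a set of $q$ vertices of $V$. Let $F_v=\{c^{[\ell]}\}$ for $v \in Q$, and for each $v \notin Q$ let $F_v$ be a multiset of positive integers of one of the forms
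\[
\{c^{[\ell]},z_v\} \text{ with } z_v \leq c, \qquad\qquad \{c^{[\ell-1]},z_v\} \text{ with } z_v \leq 2c.
\]
Let $M$ consist of $Ka_1,\ldots,Ka_{3q}$ and the elements of all the $F_v$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0mm]
\item $\max(M) \leq N$ and $2Ka \leq c$;
\item $\lambda N-|M|>L-K$;
\item $\lambda K_V$ has a narrow fractional orientation with out-degree $L$ at each $v \in Q$ and out-degree $\sigma(F_v)$ at each $v \notin Q$.
\end{enumerate}
Then $\sigma(M)=\lambda\binom{n}{2}$, and $\lambda K_V$ decomposes into stars with sizes $M$ if and only if the instance of \TP\ is feasible.
\end{lemma}

\begin{proof}
The out-degrees in (iii) sum to $\sigma(M)$, so $\sigma(M)=\lambda\binom{n}{2}$. If the instance is feasible, add one of its $q$ classes, scaled by $K$, to each $F_v$ with $v \in Q$. Theorem~\ref{T:round} and (iii) then give the decomposition.

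Conversely, suppose that there is a decomposition. Give weight $0$ to the stars corresponding to the $Ka_i$, weight $2$ to those corresponding to the $z_v$ in multisets of the second form, and weight $1$ to the rest. A star of weight $i \geq 1$ has size at most $ic$, and the total weight is $(\ell+1)n-q$. Let the stars centred at $v$ have total weight $\ell+1-j_v$, and let those of weight $0$ among them have total size $KA_v$. Then $\sum_v j_v=q$ and $\sum_v A_v=qa$.

There are $\lambda N$ edges at $v$, and a star centred elsewhere contains at most one of them. So, by (ii),
\[
(\ell+1-j_v)c+KA_v \geq \lambda N-|M|>\ell c+K(a-1).
\]
Let $J=\{v:j_v \geq 1\}$. Since $c \geq 2Ka$ and $A_v$ is an integer, we get $A_v \geq (2j_v-1)a$ for $v \in J$. Hence
\[
qa \geq \sum_{v \in J}A_v \geq a\sum_{v \in J}(2j_v-1) \geq a\sum_{v \in J}j_v \geq qa.
\]
Equality holds throughout. Thus $j_v=1$ and $A_v=a$ for each $v \in J$, and $|J|=q$. The stars of weight $0$, grouped by centre, give the required classes.
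\end{proof}

When applying Lemma~\ref{L:reduction} we take $n=C(qa)^2$, where $C$ is a sufficiently large integer depending only on $\lambda$ and $\alpha$. We write $o(n)$ for a quantity whose ratio to $n$ tends to $0$ as $C \to \infty$, uniformly over all instances of \TP. In particular, $qa=o(n)$.

We turn to the case $\alpha \leq \alpha'$. Put $m=\alpha'N$, which need not be an integer, and $\beta=3-2\sqrt{2}$. Then
\begin{equation}\label{E:km}
km=\begin{cases}
\lambda N/2 & \text{for odd $\lambda$,}\\
\lambda N/2-\beta N & \text{for even $\lambda$.}
\end{cases}
\end{equation}
If two entries of $M$ have sum at most $m$, we may replace them by their sum and split the corresponding star afterwards. So it is enough to consider \emph{reduced} lists, meaning those with sum $\lambda\binom{n}{2}$ in which each entry is at most $m$ and any two entries have sum greater than $m$. We choose centres by the equitable assignment that Cameron and Horsley use for even $\lambda$. The estimates below are adapted from \cite[Section 5]{CamHor}.

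\begin{lemma}\label{L:assign}
A reduced list $M$ can be partitioned in polynomial time into multisets $M_v$, for $v \in V$, with the following properties, where $s=\min_v\sigma(M_v)$ and $e_v=\sigma(M_v)-s$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0mm]
\item The numbers $|M_v|$ are at least $k$ and differ from each other by at most $1$.
\item For each $v$, we have $e_v \leq \min(M_v) \leq m$.
\item There is a number $c$ with $m/2<c \leq m$ and $kc \leq s$ such that each $v$ satisfies $e_v \leq m-c$ or $\sigma(M_v) \leq |M_v|c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:km} we have $|M| \geq kn$, so we can start from a partition satisfying (a). While there are $x \in M_v$ and $y \in M_u$ with $0<x-y<\sigma(M_v)-\sigma(M_u)$, exchange them. Each exchange preserves (a) and lowers the positive integer $\sum_v\sigma(M_v)^2$, which is at most $\lambda^2n^4$. So the process stops in polynomial time. Now fix $w$ with $\sigma(M_w)=s$. As $\max(M_v)$ cannot be exchanged with an element of $M_w$,
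\begin{equation}\label{E:swap}
e_v \leq m-y \quad\text{or}\quad \max(M_v) \leq y, \qquad\text{for all $v \in V$ and $y \in M_w$.}
\end{equation}

For (b), we may assume $v \neq w$. Take $y=\min(M_w)$. The first alternative in \eqref{E:swap} gives $e_v \leq m-y<\min(M_v)$, because $M$ is reduced. The second gives $\sigma(M_v)-\min(M_v) \leq (|M_v|-1)y \leq |M_w|y \leq s$, as required.

For (c), let $c$ be the $k$th greatest element of $M_w$. Then $c \leq m$ and $kc \leq s$, and by \eqref{E:swap} it remains only to show that $c>m/2$. Suppose not. As $M$ is reduced, $|M_w|=k$, and so $s \leq (k-1)m+c<km$. By \eqref{E:swap} and (a), every $v$ has $\sigma(M_v) \leq \max(s+m-c,(k+1)c) \leq km$. So the mean $\lambda N/2$ of the sums $\sigma(M_v)$ is less than $km$, contrary to \eqref{E:km}.
\end{proof}

Given such a partition, call $v$ \emph{light} if $|M_v|=k$ and \emph{heavy} otherwise. Parts (c) and (b) respectively show that
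\begin{equation}\label{E:lightheavy}
e_v \leq m-c<N/2 \ \text{ if $v$ is light}, \qquad\qquad \sigma_k(M_v) \leq s \ \text{ if $v$ is heavy}.
\end{equation}
We also put $H=\lambda N/2-s$, so that $\sum_v e_v=nH$.

\section{Proof of Theorem~\ref{T:main} for odd \texorpdfstring{$\lambda$}{lambda}}\label{S:odd}

Here $\lambda=2\ell+1$ and $k=\ell+1$. Both halves of the proof use the familiar least squares solution of the out-degree equations. For real numbers $d_v$ with mean $\bar d$, any two of which differ by at most $n$,
\begin{equation}\label{E:linear}
x_{uv}=\frac{\lambda}{2}+\frac{d_u-d_v}{n}
\end{equation}
defines a fractional orientation in which $u$ has out-degree $\lambda N/2+d_u-\bar d$.

\begin{lemma}\label{L:oddHard}
If $\lambda$ is odd and $\alpha>\alpha'$, then \SD\ is $\mathsf{NP}$-hard.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:reduction} with $n=C(qa)^2$ and any set $Q$ of $q$ vertices. Fix a rational $\gamma$ with $\alpha'<\gamma<\alpha$, let $c=\lfloor\gamma N\rfloor$, and let $K$ be the integer for which $L=\ell c+Ka$ satisfies
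\[
\ell N+q \leq L<\ell N+q+a.
\]
Then $Ka=\ell(1-\gamma)n+o(n)$, and $\gamma>\alpha'$ is equivalent to $\ell(1-\gamma)+\frac12<\gamma$. So, for large $C$,
\begin{equation}\label{E:oddK}
Ka+n/2 \leq c \qquad\text{and}\qquad K \geq 3q+a+\ell+1.
\end{equation}

Put $d_v=0$ for $v \in Q$. For $v \notin Q$ choose integers $d_v$, as equal as possible, with sum $n(\lambda N/2-L)$. This sum is nonnegative for large $C$, and it is at most $n(N/2-q) \leq (n-q)(n/2-1)$. Hence $0 \leq d_v \leq n/2$ for all $v$. For $v \notin Q$ let $F_v=\{c^{[\ell]},Ka+d_v\}$, which has the first permitted form by \eqref{E:oddK}.

We have $\max(M)=c \leq \alpha N$. As $c \leq n$, \eqref{E:oddK} gives $Ka \leq n/2$ and then $2Ka \leq c$, so (i) holds. Since $|M|=(\ell+1)n+2q$,
\[
\lambda N-|M|=\ell N-2q-\ell-1>L-(3q+a+\ell+1) \geq L-K,
\]
which is (ii). Finally, \eqref{E:linear} takes all its values in $[\ell,\ell+1]$ and gives each $u$ out-degree $L+d_u$, so (iii) holds. The list $M$ is computed in time polynomial in $qa$.
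\end{proof}

\begin{lemma}\label{L:oddExist}
If $\lambda$ is odd and $M$ is reduced, then $\lambda K_n$ can be decomposed into stars with sizes $M$ in polynomial time.
\end{lemma}

\begin{proof}
Take the partition from Lemma~\ref{L:assign} and use \eqref{E:linear} with $d_v=e_v$. Each $u$ has out-degree $\lambda N/2+e_u-H=\sigma(M_u)$. As $0 \leq e_v \leq m$ for all $v$, each $x_{uv}$ is within $\alpha'<1$ of $\lambda/2=k-\frac12$. So to apply Theorem~\ref{T:round} we need only check \eqref{E:local} for $j=k-1$ and $j=k$.

We have $x_{uv} \geq \lambda/2-\alpha'=(k-1)\alpha'$, and hence
\[
\sum_{v \neq u}\min(k-1,x_{uv}) \geq (k-1)m \geq \sigma_{k-1}(M_u).
\]
If $u$ is light, then $x_{uv} \leq k$ for all $v$ by \eqref{E:lightheavy}, so $j=k$ does not arise. If $u$ is heavy, then \eqref{E:lightheavy} gives
\[
\sum_{v \neq u}\min(k,x_{uv}) \geq \sum_{v \neq u}\Bigl(\frac{\lambda}{2}-\frac{e_v}{n}\Bigr) \geq \frac{\lambda N}{2}-H=s \geq \sigma_k(M_u). \qedhere
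\]
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main} for odd $\lambda$}}}]
We saw in Section~\ref{S:strategy} that the problem is in $\mathsf{NP}$ and that only reduced lists need be considered when $\alpha \leq \alpha'$. So Lemmas~\ref{L:oddHard} and \ref{L:oddExist} give the result.
\end{proof}

\section{Proof of Theorem~\ref{T:main} for even \texorpdfstring{$\lambda$}{lambda}}\label{S:even}

Here $k=\ell=\lambda/2$ and $\alpha'=1-\beta/\ell$. Note that $\beta=(\sqrt2-1)^2=(\sqrt2+1)^{-2}$.

\begin{lemma}\label{L:evenHard}
If $\lambda$ is even and $\alpha>\alpha'$, then \SD\ is $\mathsf{NP}$-hard.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:reduction} with $n=C(qa)^2$. Let $p=1-1/\sqrt2$ and $\gamma=1-p/\ell$, so that $p<\frac12<\gamma<\alpha'$ and $p/(1-p)=1-2p=\sqrt2-1$. Put
\[
c=\lfloor\gamma N\rfloor, \qquad K=3q+\ell+1, \qquad L=\ell c+Ka, \qquad r=\ell N-L.
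\]
Then $Ka=o(n)$ and $r=pn+o(n)$. Partition $V$ into sets $Q$, $R$ and $S$ with $|Q|=q$ and $|R|=r$. Put $D_v=r$ for $v \in Q$. For $v \in S$ choose integers $D_v$, as equal as possible, so that
\[
\sum_{v \in Q \cup S}D_v=r\bigl((\ell+1)c-\ell N\bigr).
\]
Let $F_v=\{c^{[\ell+1]}\}$ for $v \in R$. For $v \in S$ let $F_v=\{c^{[\ell-1]},z_v\}$, where $z_v=\ell N-D_v-(\ell-1)c$. Since $(\ell+1)c-\ell N=(\gamma-p)n+o(n)$, each $v \in S$ has
\[
D_v=\frac{p(\gamma-p)}{1-p}\,n+o(n), \qquad
z_v=\Bigl(1-\frac{p(1-2p)}{\ell(1-p)}\Bigr)n+o(n)=\alpha'n+o(n).
\]
So, for large $C$, we have $0 \leq D_v \leq r$ and $c \leq z_v \leq \alpha N \leq 2c$ for $v \in S$, and also $2Ka \leq c$. Thus the $F_v$ have the permitted forms, $\max(M) \leq \alpha N$, and (i) holds. Since $|M|=\ell n+r+3q$, we have $\lambda N-|M|=L-3q-\ell>L-K$, which is (ii).

For $u \in R$ and $v \notin R$, put $x_{uv}=\ell+D_v/r$ and $x_{vu}=\ell-D_v/r$. Give all other ordered pairs the value $\ell$. This fractional orientation is narrow. Its out-degree is $(\ell+1)c$ at each vertex of $R$ and is $\ell N-D_v$ at each $v \notin R$, so (iii) holds. Again $M$ is computed in time polynomial in $qa$.
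\end{proof}

The exact value of $\beta$ enters the existence proof only through the following inequality.

\begin{lemma}\label{L:ineq}
Let $b=\beta N/k$, and let $\delta \geq 0$, $H$ and $g$ be real numbers with $kb+\delta \leq H \leq kb+k\delta$. If $g \leq N/2$ or $N-g \geq (k+1)(b+\delta)-H$, then $N(H-\delta) \geq H(g-\delta)$.
\end{lemma}

\begin{proof}
We must show that $H(N-g+\delta) \geq N\delta$. We use the Cauchy--Schwarz inequality in the form $(x+y)(x'+y') \geq (\sqrt{xy'}+\sqrt{x'y})^2$. If $g \leq N/2$, then
\[
H(N-g+\delta) \geq (\beta N+\delta)(N/2+\delta) \geq \bigl(\sqrt2-1+1/\sqrt2\bigr)^2N\delta \geq N\delta.
\]
Otherwise $H(N-g+\delta) \geq \varphi(H)$, where $\varphi(t)=t\bigl((k+1)b+(k+2)\delta-t\bigr)$. As $\varphi$ is concave, it is enough to check the two ends of the range for $H$. There we have
\begin{align*}
\varphi(kb+k\delta)&=k(b+\delta)(b+2\delta) \geq \bigl(\sqrt2+1\bigr)^2\beta N\delta=N\delta,\\
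\varphi(kb+\delta)&=(kb+\delta)(b+(k+1)\delta) \geq \bigl(\sqrt{k+1}+1/\sqrt{k}\bigr)^2\beta N\delta \geq N\delta.
\end{align*}
The last step is an equality for $k=1$. For $k \geq 2$ it holds because
\[
\sqrt{k+1}-\sqrt2=\frac{k-1}{\sqrt{k+1}+\sqrt2} \geq \frac{k-1}{k+\sqrt{k}}=1-\frac{1}{\sqrt{k}}. \qedhere
\]
\end{proof}

A light vertex $u$ cannot have any $x_{uv}$ greater than $k=\lambda/2$, so \eqref{E:linear} no longer serves. We replace it using the standard rank one matrix with prescribed row and column sums.

\begin{lemma}\label{L:evenExist}
If $\lambda$ is even and $M$ is reduced, then $\lambda K_n$ can be decomposed into stars with sizes $M$ in polynomial time.
\end{lemma}

\begin{proof}
Take the partition from Lemma~\ref{L:assign}. If $H=0$, then $\sigma(M_v)=kN$ for all $v$, and Theorem~\ref{T:round} applies with every $x_{uv}$ equal to $k$. So suppose that $H>0$, and define
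\[
(g_v,h_v)=\begin{cases}
(e_v,\,H) & \text{if $v$ is heavy,}\\
(0,\,H-e_v) & \text{if $v$ is light.}
\end{cases}
\]
For each $v$ we have $g_v-h_v=e_v-H=\sigma(M_v)-kN$, so the $g_v$ and the $h_v$ have the same sum $G$. Also $0 \leq h_v \leq H$, because $\sigma(M_v) \leq kN$ when $v$ is light. Let $g=\max_v e_v$, and note that $H \leq g \leq m$. We claim that
\begin{equation}\label{E:claim}
G \geq gH.
\end{equation}

Assuming this, the numbers $y_{uv}=g_uh_v/G$, for $u,v \in V$, lie in $[0,1]$. They satisfy $\sum_v y_{uv}=g_u$ and $\sum_v y_{vu}=h_u$. So
\[
x_{uv}=k+y_{uv}-y_{vu}
\]
defines a fractional orientation in which $u$ has out-degree $kN+g_u-h_u=\sigma(M_u)$. Its values lie in $[k-1,k+1]$, so \eqref{E:local} need only be checked for $j=k$. We have
\[
\sum_{v \neq u}\min(k,x_{uv}) \geq \sum_{v \neq u}(k-y_{vu}) \geq kN-h_u=\sigma(M_u)-g_u \geq \sigma_k(M_u),
\]
where the last step is trivial for light $u$ and is \eqref{E:lightheavy} for heavy $u$. Theorem~\ref{T:round} now gives the decomposition.

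It remains to prove \eqref{E:claim}. If every vertex is heavy, then $G=nH \geq gH$. So suppose that some vertex is light, and hence that $|M_v| \leq k+1$ for all $v$. Let $b=N-m=\beta N/k$ and let
\[
\delta=\min(m-c,\,km-s).
\]
Each light vertex $v$ has $e_v \leq \delta$, by \eqref{E:lightheavy} and because $\sigma(M_v) \leq km$. In particular $\delta \geq 0$. Together with $s \geq kc$, this gives $\delta \leq km-s \leq k\delta$, that is, $kb+\delta \leq H \leq kb+k\delta$. By Lemma~\ref{L:assign}(c), either $g \leq m-c<N/2$, or
\[
kN-H+g=s+g \leq (k+1)c \leq (k+1)(N-b-\delta).
\]
So Lemma~\ref{L:ineq} applies, and $N(H-\delta) \geq H(g-\delta)$.

Let $r$ be the number of heavy vertices. Summing $e_v$ over the heavy and light vertices separately gives $G \leq rg$ and $nH-G \leq (n-r)\delta$. Hence $\delta G+g(nH-G) \leq ng\delta$. Since $g \geq H>\delta$, it follows that
\[
(g-\delta)G \geq gn(H-\delta) \geq gN(H-\delta) \geq gH(g-\delta),
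\]
and dividing by $g-\delta$ gives \eqref{E:claim}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main} for even $\lambda$}}}]
Argue as for odd $\lambda$, using Lemmas~\ref{L:evenHard} and \ref{L:evenExist}.
\end{proof}

\section{Conclusion}

For both parities, the obstruction that appears just above $\alpha'$ is a count at one vertex: in a decomposition with $t$ stars, those centred at any given vertex must have at least $\lambda(n-1)-t$ edges in total. The reduction uses no other necessary condition. The constant $3-2\sqrt2$ is the maximum on $(0,1)$ of the function $p(1-2p)/(1-p)$ that occurs in Lemma~\ref{L:evenHard}, where $p$ is the proportion of vertices with an extra large star.

We have reproved Theorem~\ref{T:main} in full, but not the further results of \cite{CamHor}. These include a characterisation of star packings with prescribed centres in arbitrary multigraphs, an extension of Landau's theorem, and, for odd $\lambda$, existence under the slightly weaker bound $\max(M) \leq \alpha'(n-1)+\frac{1}{\lambda+1}$.

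\end{document}
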